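\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator\sym{sym}
\newcommand\calb{\mathcal{B}}
\newcommand\calh{\mathcal{H}}
\newcommand\bard{\bar\Delta}
\newcommand\real{\mathbb{R}}

\title{Hopf algebras and Markov chains:\\ Two eigenbases from one expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Pang and Ram built Markov chains from the power maps of polynomial
Hopf algebras and of cocommutative free associative Hopf algebras, and
diagonalized these maps explicitly. This paper gives a short, self-contained
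proof. Expanding the $a$th power map as an exponential writes its matrix as
$FD_aG$ with $D_a$ diagonal, and unique factorization of basis elements makes
$F$ and $G$ square. Setting $a=1$ shows that they are inverse to each other.
The left eigenvectors, the right eigenvectors, their completeness and their
duality all follow at once. Neither the Poincar\'e--Birkhoff--Witt theorem nor
any structure theorem for Hopf algebras is used. Two details of the original
statements are corrected, with counter-examples.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\calh$ be a graded Hopf algebra. Its $a$th \textit{Hopf-power map}
$\Psi^a$ breaks an element into $a$ pieces with the coproduct and reassembles
them with the product. Diaconis, Pang and Ram \cite{DPR} found that the matrix
$M_a$ of $\Psi^a$ in a combinatorial basis often rescales to a transition
matrix, and their main theorem gives an explicit eigenbasis for it. Their two
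motivating chains, in small degree, already show how the proof given here
works.

\begin{example}[Riffle shuffling]\label{exshuffle}
Take the free associative algebra on primitive letters $x,y$. Here $\Psi^a$
deals the letters of a word into $a$ piles in all possible ways and stacks the
piles. Thus
\[
\Psi^a(xy)=\binom{a+1}2xy+\binom a2yx=\frac a2(xy-yx)+\frac{a^2}2(xy+yx),
\]
and likewise for $yx$. In the basis $xy,yx$ this reads
\[
M_a=\begin{bmatrix}\frac12&\frac12\\[2pt]-\frac12&\frac12\end{bmatrix}
\begin{bmatrix}a&0\\0&a^2\end{bmatrix}
\begin{bmatrix}1&-1\\1&1\end{bmatrix}.
\]
Since $M_1$ is the identity, the outer matrices are inverse to each other. So
collecting powers of $a$ has diagonalized $M_a$.
\end{example}

\begin{example}[Rock-breaking]
Take the polynomial algebra on $r_1,r_2,\dots$, where $r_n$ stands for a rock
of mass $n$, with $r_0=1$ and $\Delta(r_n)=\sum_j\binom nj r_j\otimes r_{n-j}$.
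Then
\begin{align*}
\Psi^a(r_3)&=a(a-1)(a-2)r_1^3+3a(a-1)r_1r_2+ar_3\\
&=a^3r_1^3+3a^2r_1(r_2-r_1^2)+a(r_3-3r_1r_2+2r_1^3).
\end{align*}
Doing the same for each of $r_1^3,\ r_1r_2,\ r_3$ gives
\[
M_a=\begin{bmatrix}1&0&0\\1&1&0\\1&3&1\end{bmatrix}
\begin{bmatrix}a^3&0&0\\0&a^2&0\\0&0&a\end{bmatrix}
\begin{bmatrix}1&0&0\\-1&1&0\\2&-3&1\end{bmatrix}.
\]
Again the case $a=1$ shows that this is a diagonalization.
\end{example}

What matters in both examples is that the outer matrices are \textit{square}.
In general $\Psi^a$ is the convolution exponential of $ae$, where $e$ is the
logarithm of the identity. The image of $e$ is spanned by vectors indexed by
the ``primes'' of the basis, which are the generators of a polynomial algebra
or the Lyndon words of a free associative algebra. The exponential therefore
has one term for each multiset of primes, that is, one term for each basis
element. This is Lemma~\ref{expansion}. It yields both cases of the main
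theorem \cite[Ths.~3.15, 3.16]{DPR} together with the dual eigenbases
\cite[Ths.~3.19, 3.20]{DPR}. No eigenvector equation has to be checked, and
the only results quoted are the two facts about Lyndon words that are needed to
state the theorem.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} constructs the chains and
diagonalizes them. Section~\ref{sec4} shows that two details of the statements
in \cite{DPR} for free associative algebras need correcting: a normalizing
constant, and a support condition when the coproduct has negative coefficients.

Two notes on earlier work. The first concerns previous proofs. The proof in
\cite{DPR} produces eigenvectors from the projection theorems of Patras
\cite{Pat93} and Schmitt \cite[Th.~9.4]{Sch} and from a symmetrization lemma.
Completeness in the free case rests on a basis theorem of Garsia and Reutenauer
\cite[Th.~5.2]{GR}, and the right eigenvectors and their duality take two
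further arguments. Pang \cite[Th.~2.5.1]{Pang} extends the algorithms to more
bases, drawing on the Poincar\'e--Birkhoff--Witt and Cartier--Milnor--Moore
theorems, free Lie algebras and Patras's theory. For arbitrary graded connected
Hopf algebras, where there need be no eigenbasis, Aguiar and Lauve \cite{AL}
find the eigenvalues from the same two structure theorems, and Li and Zhou
\cite{LZ} triangularize $\Psi^a$. In the present proof the Garsia--Reutenauer
basis and the idempotence of $e$ are consequences.

The second note concerns borrowed ideas. The formula $\Psi^a=\exp(ae)$ and
Lemma~\ref{elemma} are classical \cite{GS,Pat93,Reu,Sch}. Its case $a=1$ is
used to show that products of values of $e$ span $\calh$ in the proofs of the
structure theorems by Patras \cite{Pat94} and Cartier \cite[Sec.~3.8]{Car}.
Lemma~\ref{primitives} is also classical in substance. Its proof combines the
usual triangularity of Lyndon brackets with the usual formula for the coproduct
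of a product of primitives \cite[Sec.~5.3]{Lot}; see \cite{BDNHT} for
generators that are not primitive. A close relative of \eqref{spectral} is
Sch\"utzenberger's factorization of the identity as an ordered product of
exponentials \cite[Ch.~5]{Reu}, \cite{DDH}, which is derived from a pair of
dual bases already in hand. The contribution here is to argue in the other
direction: expand first, and get the bases, the duality and the eigenvalues by
counting terms.

\section{Background}\label{sec2}

This section collects what is needed about Markov chains, Hopf algebras and
Lyndon words. As in \cite{DPR}, $\calh=\bigoplus_{n\ge0}\calh_n$ is a graded
Hopf algebra over a field $\Bbbk$ of characteristic zero, with $\calh_0=\Bbbk$
and every $\calh_n$ finite-dimensional. Write $m^{[a]}$ and $\Delta^{[a]}$ for
the $a$-fold product and coproduct, so that $\Psi^a=m^{[a]}\Delta^{[a]}$. The
letter $a$ always denotes a positive integer.

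\subsection{Markov chains}

Let $\calb=\bigcup_n\calb_n$ be a homogeneous basis, and let $\{b^*\}$ be the
dual basis of the graded dual $\calh^*$. For $g\in\calh$, let $g(b)$ be the
coefficient of $b$ in $g$; say that $b$ \textit{occurs} in $g$ if $g(b)\ne0$.
Define matrices indexed by $\calb_n$ by
\[
\Psi^a(b)=\sum_{b'}M_a(b,b')b',\qquad K_a=a^{-n}M_a.
\]
A \textit{left eigenvector} with eigenvalue $\beta$ is a non-zero $g\in\calh$
with $\Psi^a(g)=\beta g$. A \textit{right eigenvector} is a non-zero
$f\in\calh^*$ with $f\circ\Psi^a=\beta f$. In degree $n$ these are the left and
right eigenfunctions of $K_a$ with eigenvalue $a^{-n}\beta$. Write $b\to b'$ if
$M_a(b,b')\ne0$ for some $a$. A \textit{transition matrix} has non-negative
entries and row sums equal to one.

\subsection{Hopf algebras}

The product in the Hopf algebra $\calh^*$ is
$(f_1\cdots f_k)(x)=(f_1\otimes\dots\otimes f_k)(\Delta^{[k]}x)$. In
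particular, $(b_1^*\cdots b_k^*)(b)$ is the coefficient
$\eta_b^{b_1,\dots,b_k}$ of $b_1\otimes\dots\otimes b_k$ in $\Delta^{[k]}(b)$.
If $\calh$ is cocommutative then $\calh^*$ is commutative. For
$x\in\calh_+=\bigoplus_{n>0}\calh_n$ put
$\bard(x)=\Delta(x)-x\otimes1-1\otimes x\in\calh_+\otimes\calh_+$, and call $x$
\textit{primitive} if $\bard(x)=0$. If $x$ and $y$ are primitive then
$\bard(xy)=x\otimes y+y\otimes x$, so $[x,y]=xy-yx$ is primitive.

The degree-preserving linear maps $\calh\to\calh$ form an associative algebra
under \textit{convolution}, $S*T=m(S\otimes T)\Delta$. Its unit $\mathbf 1$ is
the projection onto $\calh_0$. If $J$ is the projection onto $\calh_+$, then
$\Psi^a=(\mathbf 1+J)^{*a}$. As $J^{*r}$ vanishes on $\calh_n$ for $r>n$, one
may substitute $J$ into any identity of formal power series. The identity
$(1+z)^a=\exp(a\log(1+z))$ gives
\begin{equation}\label{exp}
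\Psi^a=\sum_{k\ge0}\frac{a^k}{k!}e^{*k},\qquad\text{where}\quad
e=\sum_{r\ge1}\frac{(-1)^{r-1}}rJ^{*r}.
\end{equation}
The map $e$ is known as the \textit{Eulerian idempotent}. From its definition,
\begin{equation}\label{lead}
e(1)=0,\qquad e(x)-x\in\calh_+^2\quad\text{for }x\in\calh_+,
\end{equation}
where $\calh_+^2$ is the span of the products of two elements of $\calh_+$.

\begin{lemma}\label{elemma}
If $\calh$ is commutative, then $e$ vanishes on $\calh_+^2$. If $\calh$ is
cocommutative, then every $e(x)$ is primitive.
\end{lemma}

\begin{proof}
In the first case $m^{[a]}$ and $\Delta^{[a]}$ are algebra maps, so
$\Psi^a(xy)=\Psi^a(x)\Psi^a(y)$ for all $a$. By \eqref{exp} both sides are
polynomials in $a$. For $x,y\in\calh_+$ the right side is divisible by $a^2$,
while the coefficient of $a$ on the left is $e(xy)$.

In the second case $\calh^*$ is commutative. Transposition respects
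convolution, so the map $e$ of $\calh^*$ is the transpose of that of $\calh$.
By the first case, $(f\otimes f')(\Delta e(x))=(ff')(e(x))=0$ for all $f,f'$ of
positive degree. Hence $\bard e(x)=0$.
\end{proof}

\subsection{Lyndon words}\label{lyndon}

Order the words in a totally ordered alphabet lexicographically. A non-empty
word $p$ is \textit{Lyndon} if $uv<vu$ whenever $p=uv$ with $u,v$ non-empty.
Two facts are used \cite[Th.~5.1.5, Prop.~5.1.3]{Lot}.
\begin{itemize}
\item Every word is uniquely a product $p_1\cdots p_k$ of Lyndon words with
$p_1\ge\dots\ge p_k$. This is its \textit{Lyndon factorization}.
\item If a Lyndon word $p$ is not a letter, and $p=uv$ with $v$ its longest
proper Lyndon suffix, then $u$ is Lyndon. This is its \textit{standard
factorization}.
\end{itemize}
Put $\lambda(c)=c$ for a letter and $\lambda(p)=[\lambda(u),\lambda(v)]$ for a
standard factorization $p=uv$. For a word $b$ with Lyndon factorization
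$p_1\cdots p_k$, put
\[
\sym(b)=\sum_{\sigma\in S_k}\lambda(p_{\sigma(1)})\cdots\lambda(p_{\sigma(k)}).
\]
This is a linear combination of rearrangements of the letters of $b$.

\section{Theory}\label{sec3}

\subsection{Introduction}

From now on $\calh$ and $\calb$ are of one of the two kinds treated in
\cite{DPR}. In both, the generators are homogeneous of any positive degrees and
need not be primitive.
\begin{enumerate}
\item[(I)] $\calh$ is a polynomial algebra, with any coproduct, and $\calb$ is
the set of monomials in the generators. The \textit{primes} are the generators.
\item[(II)] $\calh$ is a free associative algebra and is cocommutative, and
$\calb$ is the set of words in the generators, which are totally ordered. The
\textit{primes} are the Lyndon words.
\end{enumerate}
In both cases factorization is a bijection from $\calb_n$ to the multisets of
primes of total degree $n$. For $b\in\calb$, let $k(b)$ be the number of prime
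factors, counted with multiplicity, and let $A(b)$ be the product of the
factorials of their multiplicities. The \textit{length} $l(b)$ is the number of
generators in $b$, again with multiplicity. So $k(b)=l(b)$ in case (I).

\subsection{The Markov chain connection}

The following is \cite[Th.~3.4]{DPR}, where $\phi$ is defined by the recursion
\eqref{recursion}. The closed form appears in \cite[Cor.~3.5]{DPR} when
$\calb_1$ has one element, and in \cite[Ch.~4]{Pang} in general, up to
normalization. This subsection is independent of the later ones.

\begin{thm}[Basis rescaling]\label{markov}
Let $\Bbbk=\real$. Suppose that, for every generator $c$ of degree greater than
one, $\bard(c)$ is non-zero and has non-negative coefficients in
$\calb\otimes\calb$. Put $\delta=\sum_{c\in\calb_1}c^*$, and define a linear
function $\phi$ by $\phi(x)=\delta^n(x)/n!$ for $x\in\calh_n$. Then $\phi$ is
multiplicative, is positive on $\calb$, equals $1$ on $\calb_1$, and satisfies
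\begin{equation}\label{recursion}
(1-2^{1-n})\phi(c)=\sum_{b\ne c}K_2(c,b)\phi(b)
\end{equation}
for generators $c$ of degree $n>1$. For all $a$ and $n$, the matrix
$K_a(b,b')\phi(b')/\phi(b)$, which represents $a^{-n}\Psi^a$ in the basis
$\{b/\phi(b):b\in\calb_n\}$, is a transition matrix.
\end{thm}

\begin{proof}
Having degree one, $\delta$ is primitive in $\calh^*$. So the coproduct of
$\delta^n/n!$ is $\sum_{i+j=n}\delta^i/i!\otimes\delta^j/j!$, which says that
$\phi$ is multiplicative. Hence, for $x\in\calh_n$,
\begin{equation}\label{harmonic}
\phi(\Psi^ax)=\phi^{\otimes a}(\Delta^{[a]}x)
=\sum_{n_1+\dots+n_a=n}\frac{\delta^n(x)}{n_1!\cdots n_a!}=a^n\phi(x).
\end{equation}
For $a=2$ and a generator $c$ of degree $n>1$ this gives
$(2^n-2)\phi(c)=\phi(m\bard c)$, which is \eqref{recursion}. Now $m\bard c$ is
a non-zero, non-negative combination of products of generators of lower degree,
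and $\phi=1$ on $\calb_1$. So $\phi>0$ on $\calb$ by induction on degree. The
entries of $K_a$ are non-negative because the structure constants of $m$ and
$\Delta$ are, and \eqref{harmonic} says that the rescaled rows sum to one.
\end{proof}

\subsection{The expansion lemma}

Suppose that each prime $p$ is assigned elements $g_p\in\calh$ and
$f_p\in\calh^*$, both homogeneous of the same degree as $p$. For $b\in\calb$
with prime factors $p_1,\dots,p_k$, define
\begin{equation}\label{defs}
\begin{aligned}
&\text{in case (I):}\quad& g_b&=g_{p_1}\cdots g_{p_k},&\quad
f_b&=\frac1{k!A(b)}\sum_{\sigma\in S_k}f_{p_{\sigma(1)}}\cdots f_{p_{\sigma(k)}};\\
&\text{in case (II):}\quad& g_b&=\sum_{\sigma\in S_k}g_{p_{\sigma(1)}}\cdots g_{p_{\sigma(k)}},&\quad
f_b&=\frac1{k!A(b)}f_{p_1}\cdots f_{p_k}.
\end{aligned}
\end{equation}

\begin{lemma}[Expansion lemma]\label{expansion}
Suppose that $e(x)=\sum_pf_p(x)g_p$ for all $x\in\calh$, the sum being over the
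primes. Then
\begin{equation}\label{spectral}
\Psi^a(x)=\sum_{b\in\calb_n}a^{k(b)}f_b(x)g_b\qquad\text{for }x\in\calh_n.
\end{equation}
The families $\{g_b\}$ and $\{f_b\}$, for $b\in\calb_n$, are dual bases of
$\calh_n$ and $\calh_n^*$, and $g_b$ and $f_b$ are left and right eigenvectors
with eigenvalue $a^{k(b)}$. For $a\ge2$, the multiplicity of $a^k$ on $\calh_n$
is the coefficient of $s^kt^n$ in
\begin{equation}\label{mult}
\prod_{i\ge1}(1-st^i)^{-d_i},
\end{equation}
where $d_i$ is the number of primes of degree $i$.
\end{lemma}

\begin{proof}
Substituting the hypothesis into $e^{*k}=m^{[k]}e^{\otimes k}\Delta^{[k]}$ and
using \eqref{exp} gives
\[
\Psi^a(x)=\sum_{k\ge0}\frac{a^k}{k!}\sum_{p_1,\dots,p_k}
(f_{p_1}\cdots f_{p_k})(x)\,g_{p_1}\cdots g_{p_k}.
\]
Only sequences of primes of total degree $n$ contribute. Group them by their
underlying multisets, which correspond to the elements of $\calb_n$. If $b$ has
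prime factors $p_1,\dots,p_k$, its group contributes
\[
\frac{a^k}{k!A(b)}\sum_{\sigma\in S_k}
(f_{p_{\sigma(1)}}\cdots f_{p_{\sigma(k)}})(x)\,
g_{p_{\sigma(1)}}\cdots g_{p_{\sigma(k)}}.
\]
In case (I) the $g_p$ commute, and in case (II) the $f_p$ commute. Either way
this contribution is $a^kf_b(x)g_b$, which proves \eqref{spectral}.

Define square matrices indexed by $\calb_n$ by $F(b',b)=f_b(b')$ and
$G(b,b')=g_b(b')$, and let $D_a$ be diagonal with entries $a^{k(b)}$. Then
\eqref{spectral} says $M_a=FD_aG$. At $a=1$ this is $FG=I$. Since the matrices
are square, $GF=I$, which is the assertion about dual bases. It follows that
$GM_a=D_aG$ and $M_aF=FD_a$, which is the assertion about eigenvectors.
Finally, \eqref{mult} counts multisets of primes by size and total degree.
\end{proof}

\subsection{Left and right eigenfunctions}

It remains to write $e$ as a sum over the primes. The two theorems are stated
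first, and their proofs follow a worked example.

One more relation is needed in case (II). For a word $b=c_1\cdots c_l$ in the
generators, write $b\rightsquigarrow b'$ if $b'=m^{[a]}(U_1\cdots U_l)$ for
some $a$ and some basis tensors $U_i$ occurring in $\Delta^{[a]}(c_i)$. This
says that $b'$ is a term of $\Psi^a(b)$ before like terms are collected. If the
coefficients of all the $\Delta(c)$ are non-negative reals, as in
Theorem~\ref{markov}, nothing cancels and $\rightsquigarrow$ is the same as
$\to$.

\begin{thm}\label{poly}
Let $\calh$ be a polynomial algebra, as in \textup{(I)}. For a monomial
$b=c_1\cdots c_l$ put
\[
g_b=e(c_1)\cdots e(c_l),\qquad
f_b(b')=\frac1{l!A(b)}\sum_{\sigma\in S_l}
\eta_{b'}^{c_{\sigma(1)},\dots,c_{\sigma(l)}}.
\]
Then $\{g_b\}$ and $\{f_b\}$ are dual bases of left and right eigenvectors of
$\Psi^a$, with eigenvalues $a^{l(b)}$. The multiplicities are given by
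\eqref{mult}, with $d_i$ the number of generators of degree $i$. The bases are
triangular:
\[
g_b=b+\sum_{\substack{b\to b'\\ l(b')>l(b)}}g_b(b')\,b',\qquad
f_b=b^*+\sum_{\substack{b'\to b\\ l(b')<l(b)}}f_b(b')\,b'^*.
\]
\end{thm}

\begin{thm}\label{free}
Let $\calh$ be a cocommutative free associative algebra, as in \textup{(II)}.
For a word $b$, let $g_b$ be the result of replacing each generator $c$ in
$\sym(b)$ by $e(c)$. Then $\{g_b\}$ is a basis of left eigenvectors of
$\Psi^a$, with eigenvalues $a^{k(b)}$. The multiplicities are given by
\eqref{mult}, with $d_i$ the number of Lyndon words of degree $i$. The dual
basis $\{f_b\}$ consists of right eigenvectors with the same eigenvalues. For a
generator, $f_c=c^*$ and is primitive, and for a Lyndon factorization
$b=p_1\cdots p_k$,
\[
f_b=\frac1{k!A(b)}f_{p_1}\cdots f_{p_k}.
\]
Finally,
\[
g_b=\sym(b)+\sum_{l(b')>l(b)}g_b(b')\,b'=\sum_{b\rightsquigarrow b'}g_b(b')\,b'.
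\]
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item Theorem~\ref{poly} is \cite[Ths.~3.15, 3.19]{DPR}. Theorem~\ref{free} is
\cite[Ths.~3.16, 3.20]{DPR} with two corrections. The factor $1/k!$ is missing
there. Also, the last sum is written there over $b\to b'$, although the
argument given does not account for cancellation. Section~\ref{sec4} shows that
both points need correcting.
\item Let $a\ge2$. In Theorem~\ref{free} the $f_p$ with $p$ Lyndon span the
right eigenspace for the eigenvalue $a$. So $f_p$ is the only element of that
space with $f_p(g_p)=1$ and $f_p(g_q)=0$ for all other Lyndon $q$, which is how
\cite{DPR} defines it. If $b=c_1\cdots c_l$ with $c_1\ge\dots\ge c_l$, the
theorem gives $f_b(b')=\eta_{b'}^{c_1,\dots,c_l}/(l!A(b))$.
\item If $\calh$ is multigraded with homogeneous generators, then $g_b$ has the
multidegree of $b$, so \eqref{mult} holds with $i$ and $n$ read as
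multi-indices.
\end{enumerate}
\end{rems}

\begin{example}[Three cards, two alike]
Let $x<y$ be primitive letters, and list coefficients in the order
$xxy,\ xyx,\ yxx$. These words have Lyndon factorizations $(xxy)$, $(xy)(x)$
and $(y)(x)(x)$, so
\[
g_{xxy}=(1,-2,1),\qquad g_{xyx}=(1,0,-1),\qquad g_{yxx}=(2,2,2),
\]
with eigenvalues $a,a^2,a^3$. Example~\ref{exshuffle} gives
$f_{xy}=\frac12((xy)^*-(yx)^*)$, and the product in $\calh^*$ is the shuffle
product. Hence $f_{xyx}=\frac12f_{xy}x^*=\frac12(1,0,-1)$ and
$f_{yxx}=\frac1{12}y^*x^*x^*=\frac16(1,1,1)$. The remaining dual vector is
$f_{xxy}=\frac16(1,-2,1)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{poly} (polynomial algebra)]
By Lemma~\ref{elemma} and \eqref{lead}, $e$ kills every monomial that is not a
generator. So $e(x)=\sum_cc^*(x)e(c)$. Lemma~\ref{expansion}, with $g_c=e(c)$
and $f_c=c^*$, gives everything except triangularity.

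By \eqref{lead}, $g_b$ is $b$ plus longer monomials. Thus the $(b,b')$ entry of
$G-I$ vanishes unless $l(b)<l(b')$. The same holds for $F-I$, because
$F=G^{-1}=\sum_{j\ge0}(I-G)^j$. Therefore, in the polynomial
\[
M_a(b,b')=\sum_{w\in\calb_n}F(b,w)\,a^{l(w)}\,G(w,b'),
\]
the coefficient of $a^{l(b)}$ is $G(b,b')=g_b(b')$, and the coefficient of
$a^{l(b')}$ is $F(b,b')=f_{b'}(b)$. If either is non-zero, the polynomial is
non-zero at some positive integer, so $b\to b'$.
\end{proof}

In case (II) the definition of $g_b$ says that $g_c=e(c)$, that $g_p=[g_u,g_v]$
for a standard factorization $p=uv$, and that the other $g_b$ are given by
\eqref{defs}.

\begin{lemma}\label{primitives}
In case \textup{(II)}, the $g_p$ with $p$ Lyndon form a basis of the space of
primitive elements.
\end{lemma}

\begin{proof}
Each $g_p$ is primitive, by Lemma~\ref{elemma} and because brackets of
primitives are primitive. For a Lyndon factorization $b=p_1\cdots p_k$ put
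$h_b=g_{p_1}\cdots g_{p_k}$, which is homogeneous of the same degree as $b$.

Compare words first by length and then lexicographically. Concatenation on
either side preserves this order, so the least term of a product is the product
of the least terms. By \eqref{lead}, the least term of $g_c$ is $c$, with
coefficient one. For a standard factorization $p=uv$, the least terms of
$g_ug_v$ and $g_vg_u$ are by induction $uv$ and $vu$. Since $uv<vu$, the least
term of $g_p$ is $p$. So the least term of $h_b$ is $b$, and
$\{h_b:b\in\calb_n\}$ is a basis of $\calh_n$.

For $S\subseteq\{1,\dots,k\}$ let $b_S$ be the product, in order, of the $p_i$
with $i\in S$. This is again a Lyndon factorization. Multiplying out
$\Delta(h_b)=\prod_i(g_{p_i}\otimes1+1\otimes g_{p_i})$ therefore gives
\[
\bard(h_b)=\sum_{\emptyset\ne S\subsetneq\{1,\dots,k\}}h_{b_S}\otimes h_{b_{S^c}}.
\]
For $k\ge2$ this is a non-empty sum of elements of the basis
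$\{h_u\otimes h_v\}$, so it is non-zero in characteristic zero. Each
$h_u\otimes h_v$ in the sum determines $b$, whose prime factors are those of
$u$ together with those of $v$. Hence the $\bard(h_b)$ with $k(b)\ge2$ are
linearly independent. So the kernel of $\bard$ on $\calh_+$ is spanned by the
$h_b$ with $k(b)=1$, which are the $g_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free} (cocommutative and free associative algebra)]
By Lemmas~\ref{elemma} and \ref{primitives} there are unique linear functions
$f_p$ with $e(x)=\sum_pf_p(x)g_p$. Since $e$ preserves degree, $f_p$ is
homogeneous of the same degree as $p$. Lemma~\ref{expansion} gives the two
eigenbases, their duality, the multiplicities and the product formula for
$f_b$.

For a generator $c$, the function $c^*$ vanishes on $1$ and on $\calh_+^2$,
which means that it is primitive. By \eqref{lead}, $c^*\circ e=c^*$. Also
$g_p\in\calh_+^2$ unless $p$ is a generator, so $c^*(g_p)$ is $1$ for $p=c$ and
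$0$ for all other Lyndon $p$. Applying $c^*$ to $e(x)=\sum_pf_p(x)g_p$ gives
$f_c=c^*$.

The first expression for $g_b$ follows from \eqref{lead}. For the second, let
$b=c_1\cdots c_l$. Any word occurring in $g_b$ has the form
$b'=w_{\sigma(1)}\cdots w_{\sigma(l)}$, with $\sigma\in S_l$ and $w_i$
occurring in $e(c_i)$. By the definition of $e$, we have $w_i=m^{[r_i]}(T_i)$
for some $r_i$ and some basis tensor $T_i$ occurring in $\Delta^{[r_i]}(c_i)$.
Take $a=r_1+\dots+r_l$, and cut the $a$ tensor positions into consecutive
blocks labeled $\sigma(1),\dots,\sigma(l)$, with block $i$ of size $r_i$. Let
$U_i$ have $T_i$ in block $i$ and $1$ in all other positions. By the counit
axiom $U_i$ occurs in $\Delta^{[a]}(c_i)$. As $m^{[a]}(U_1\cdots U_l)=b'$, this
shows $b\rightsquigarrow b'$.
\end{proof}

\section{Two counter-examples}\label{sec4}

These examples account for the two places where Theorem~\ref{free} differs from
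\cite{DPR}. Neither affects the eigenvalues, the eigenspaces or the basis
$\{g_b\}$.

\begin{example}[The normalizing constant]
Let $x$ be a generator of degree one and let $b=xx$, so that $k(b)=A(b)=2$.
Then $g_b=2xx$ and $(x^*x^*)(xx)=2$. The function $x^*x^*/A(b)$ of
\cite[Th.~3.20]{DPR} therefore takes the value $2$ on $g_b$. The factor $1/k!$
is needed for duality.
\end{example}

\begin{example}[Cancellation]
When the coproduct has negative coefficients, $\rightsquigarrow$ cannot be
replaced by $\to$ in Theorem~\ref{free}. Let $\calh=\real\langle x,y,c\rangle$
with $x<y<c$, where $x,y$ are primitive of degree one and $c$ has degree three.
Put $z=[x,y]$ and $\bard(c)=x\otimes z+z\otimes x$. This coproduct is
cocommutative, and it is coassociative because $x$ and $z$ are primitive. Here
$e(c)=c-\frac12(xz+zx)=c-\frac12(xxy-yxx)$. So the word $xyxx$ has coefficient
$\frac12$ in $g_{xc}=[x,e(c)]$.

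However, $xyxx$ occurs in no $\Psi^a(xc)$. The terms of $\Delta^{[a]}(xc)$ not
involving $c$ put the first $x$ in some position $i$, and the pieces $x$ and
$z$ of $c$ in positions $j$ and $k$ with $j\ne k$. For fixed $k$, the product
of the tensor factors is $zxx$ for $(a-k)^2$ pairs $(i,j)$, is $xzx$ for
$(2k-1)(a-k)$ pairs, and is $xxz$ for the rest. The coefficients of $xyxx$ in
these three products are $1$, $-1$ and $0$. Hence
\[
M_a(xc,xyxx)=\sum_{k=1}^a(a-k)(a-3k+1)=\sum_{k=1}^a(t_k-t_{k-1})=0,
\]
where $t_k=k(a-k)(a-k-1)$.
\end{example}

\begin{thebibliography}{BDN+15}

\bibitem[AL15]{AL} M.~Aguiar and A.~Lauve.
The characteristic polynomial of the Adams operators on graded connected Hopf
algebras. \textit{Algebra Number Theory} 9 (2015), 547--583. arXiv:1403.7584.

\bibitem[BDN+15]{BDNHT} V.~C. Bui, G.~H.~E. Duchamp, Q.~H. Ng\^o,
V.~Hoang Ngoc Minh and C.~Tollu.
(Pure) transcendence bases in $\phi$-deformed shuffle bialgebras.
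arXiv:1507.01089, 2015.

\bibitem[Car07]{Car} P.~Cartier.
A primer of Hopf algebras. In \textit{Frontiers in Number Theory, Physics, and
Geometry II}, 537--615. Springer, 2007.

\bibitem[DDH11]{DDH} M.~Deneufch\^atel, G.~H.~E. Duchamp and V.~Hoang Ngoc Minh.
Radford bases and Sch\"utzenberger's factorizations. arXiv:1111.6759, 2011.

\bibitem[DPR14]{DPR} P.~Diaconis, C.~Y.~A. Pang and A.~Ram.
Hopf algebras and Markov chains: Two examples and a theory.
\textit{J. Algebraic Combin.} 39 (2014), 527--585. Statements are cited from
arXiv:1206.3620.

\bibitem[GR89]{GR} A.~M. Garsia and C.~Reutenauer.
A decomposition of Solomon's descent algebra.
\textit{Adv. Math.} 77 (1989), 189--262.

\bibitem[GS91]{GS} M.~Gerstenhaber and S.~D. Schack.
The shuffle bialgebra and the cohomology of commutative algebras.
\textit{J. Pure Appl. Algebra} 70 (1991), 263--272.

\bibitem[Lot97]{Lot} M.~Lothaire.
\textit{Combinatorics on Words}. Cambridge University Press, 1997.

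\bibitem[LZ24]{LZ} Y.-Y. Li and G.-S. Zhou.
The Adams operators on connected graded Hopf algebras. arXiv:2402.13774, 2024.

\bibitem[Pan14]{Pang} C.~Y.~A. Pang.
\textit{Hopf Algebras and Markov Chains}. Ph.D. thesis, Stanford University,
2014. Extended version, arXiv:1412.8221.

\bibitem[Pat93]{Pat93} F.~Patras.
La d\'ecomposition en poids des alg\`ebres de Hopf.
\textit{Ann. Inst. Fourier} 43 (1993), 1067--1087.

\bibitem[Pat94]{Pat94} F.~Patras.
L'alg\`ebre des descentes d'une big\`ebre gradu\'ee.
\textit{J. Algebra} 170 (1994), 547--566.

\bibitem[Reu93]{Reu} C.~Reutenauer.
\textit{Free Lie Algebras}. Oxford University Press, 1993.

\bibitem[Sch94]{Sch} W.~R. Schmitt.
Incidence Hopf algebras. \textit{J. Pure Appl. Algebra} 96 (1994), 299--330.

\end{thebibliography}
\end{document}
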